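\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HH}{\mathcal H}
\numberwithin{equation}{section}

\title{\Large Small defining polynomials for number fields\\
by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Bhargava and
Vemulapalli that a number field of odd degree $n$ and absolute
discriminant $D$ is defined by an integer polynomial of height
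$O_n(D^{(n-1)/(2n-1)})$. As in their work, it suffices that the field
have a real embedding and no subfield of index two. The proof applies
Gaussian elimination and Cramer's rule to a single integral basis, and
uses neither Minkowski's theorems nor the theory of ideals. The same
basis gives the exponent $(n-1)/(2n)$ for all totally real fields with
no subfield of index two, extending their bound for primitive totally
real fields.
\end{abstract}

\section{Introduction}

The object of this note is to give a simple proof of the following
theorem of Bhargava and Vemulapalli \cite[Theorem~1]{BV2}. The height
$H(f)$ of a polynomial is the largest absolute value of its
coefficients.

\begin{theorem}\label{thm:odd}
If $K$ is a number field of odd degree $n$, with absolute discriminant
$D_K$, then some generator of $K$ is a root of a polynomial
$f\in\Z[x]$ of degree $n$ with
\[
 H(f)\ll_n D_K^{(n-1)/(2n-1)}.
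\]
\end{theorem}

Ruppert \cite{Ruppert} asked in 1998 whether height $O_n(D_K^{1/2})$
can be achieved for all fields of degree $n$. Vaaler and Widmer
\cite{VW} showed that it can when $K$ has a real embedding. The general
case was settled by Bhargava and Vemulapalli \cite{BV1} and,
independently, under a quasi-Riemann hypothesis, by Frei, Sofos, and
Widmer \cite{FSW}. Widmer showed that $1/2$ is the best exponent in
each even degree (see \cite[Section~1]{BV2}), whereas
Theorem~\ref{thm:odd} lowers it in each odd degree.

We in fact prove the more general form of the theorem,
\cite[Theorem~2]{BV2}. Say that $f\in\Z[x]$ \emph{defines} $K$ if it
has degree $[K:\Q]$ and vanishes at a generator of $K$, and let
$\HH(K)$ be the least height of such a polynomial.

\begin{theorem}\label{thm:real}
If a number field $K$ of degree $n$ has a real embedding and has no
subfield of index two, then
\[
 \HH(K)\ll_n D_K^{(n-1)/(2n-1)}.
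\]
\end{theorem}

For totally real fields, a few more lines give a bound that appears to
be new.

\begin{theorem}\label{thm:totally-real}
If a totally real number field $K$ of degree $n$ has no subfield of
index two, then
\[
 \HH(K)\ll_n D_K^{(n-1)/(2n)}.
\]
\end{theorem}

The exponent in \cite[Theorem~3]{BV2} is
$(n-1)/\bigl(2n-1+\frac1{2m-1}\bigr)$, where $m$ is the largest degree
of a proper subfield. Theorem~\ref{thm:totally-real} recovers this when
$m=1$ and improves it whenever $m>1$; for example, when $n=9$ and $m=3$
it replaces $20/43$ by $4/9$. All our constants are effective. We do not
treat the conditional bounds or the lower bounds of \cite{BV2}.

We keep the central idea of \cite{BV2}, which is to play a monic
polynomial of height $O_n(X^{n-1})$ against a second polynomial, coming
from the trace dual of $\OK$, of height $O_n(D_KX^{-n})$. The dimension
count that produces generators is also due to Bhargava and Vemulapalli
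\cite{BV1}. What changes is the way the polynomials are found and
estimated. The argument of \cite{BV2} uses Minkowski's second theorem
for two lattices, a transference inequality between their successive
minima, a comparison of the Euclidean dual with the inverse different,
the norm of the different, and the integrality of norm forms of
fractional ideals. For totally real fields it also uses the covolume
and the successive minima of the trace-zero sublattice.

None of these is needed here. We row-reduce an integral basis, taking a
shortest vector at each stage and pivoting on its largest coordinate.
Cramer's rule then bounds the dual basis, and the second polynomial is
the determinant of a matrix with entries in $\Z[x]$. The first
elimination step takes the place of the integer translation in
\cite{BV2}. The later steps make a similar saving at each further real
embedding, and this is the source of Theorem~\ref{thm:totally-real}.

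The reduction itself is classical in nature. It is Hermite's induction
\cite{Hermite} carried out in the maximum norm; see \cite{LS} for
reduction in general norms. Entrywise bounds of the shape
$\min\{\lambda_i,\lambda_j\}$ are familiar from Evertse's refinement
\cite{Evertse} of a lemma of Davenport \cite{Davenport}, used in proofs
of the subspace theorem. We prove what we need directly.

Section~\ref{sec:basis} constructs the basis, and
Section~\ref{sec:bounds} deduces the three theorems from it.

\section{A reduced basis and its trace dual}\label{sec:basis}

From now on, $K$ is a number field of degree $n$ with no subfield of
index two, and $D=D_K$. Its embeddings in $\C$ are
$\sigma_1,\ldots,\sigma_n$, and $\sigma_1$ is real. Implied constants
depend only on $n$, and $\|\cdot\|$ is the maximum norm on $\R^n$.

\begin{lemma}\label{lem:reduce}
Let $L\subset\R^n$ be a lattice of covolume $\Delta$. Let $w_1$ be a
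shortest nonzero vector of $L$, and suppose that its first coordinate
has absolute value $\|w_1\|$. After permuting the other coordinates, we
can find a basis $w_i=(w_{i1},\ldots,w_{in})$ of $L$ beginning with
$w_1$, and real numbers $\|w_1\|=\lambda_1\leq\cdots\leq\lambda_n$,
such that
\[
 |w_{ij}|\leq\min\{\lambda_i,\lambda_j\},\qquad
 \lambda_1\cdots\lambda_n\ll\Delta.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Project $L$ along
$w_1$ to the hyperplane $x_1=0$. Since $w_1$ is shortest, it belongs to
a basis of $L$. Expanding the determinant of that basis after clearing
its first column shows that the image $L'$ is a lattice in $\R^{n-1}$
of covolume $\Delta/\lambda_1$. Choose a shortest nonzero vector of
$L'$, and permute the coordinates so that the induction hypothesis
applies. We obtain a basis $w_2',\ldots,w_n'$ of $L'$ and numbers
$\lambda_2'\leq\cdots\leq\lambda_n'$. Lift this basis to vectors
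\[
 w_i=w_i'+t_iw_1\in L,\qquad |t_i|\leq\tfrac12,
\]
which together with $w_1$ form a basis of $L$. As $w_1$ is shortest,
$\lambda_1\leq\|w_2\|\leq\lambda_2'+\lambda_1/2$, so
$\lambda_1\leq2\lambda_2'$. Put $\lambda_i=2\lambda_i'$ for $i\geq2$.
Then the $\lambda_i$ are nondecreasing and their product is
$O(\Delta)$. The entries $w_{1j}$ and $w_{i1}$ are at most $\lambda_1$
in absolute value, while for $i,j\geq2$,
\[
 |w_{ij}|\leq\min\{\lambda_i',\lambda_j'\}+\lambda_1/2
 \leq\min\{\lambda_i,\lambda_j\}.\qedhere
\]
\end{proof}

To apply the lemma to $\OK$, send $u\in K$ to the real vector
\[
 \iota(u)=\bigl(\operatorname{Re}\sigma_j(u)
               +\operatorname{Im}\sigma_j(u)\bigr)_{1\leq j\leq n}.
\]
This leaves the real conjugates of $u$ alone and replaces each complex
pair $a\pm b\sqrt{-1}$ by $a\pm b$. That substitution is linear, with
determinant of absolute value one, so $\iota(\OK)$ is a lattice of
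covolume $\sqrt D$. Also $|\sigma_j(u)|\leq\|\iota(u)\|$ for every $j$,
because $\max\{|a+b|,|a-b|\}=|a|+|b|$. A nonzero algebraic integer has
a conjugate of absolute value at least one, and so
$\iota(1)=(1,\ldots,1)$ is a shortest nonzero vector.

After renumbering $\sigma_2,\ldots,\sigma_n$, Lemma~\ref{lem:reduce}
therefore gives an integral basis $\omega_1=1,\omega_2,\ldots,\omega_n$
and numbers $1=\lambda_1\leq\cdots\leq\lambda_n$ with
$\lambda_1\cdots\lambda_n\ll\sqrt D$, such that
\begin{align}
 |\sigma_j(\omega_i)|&\leq\lambda_i
   &&\text{for all }i,j,\label{eq:row}\\
 |\sigma_j(\omega_i)|&\leq\lambda_j
   &&\text{for all }i,\text{ if }\sigma_j\text{ is real}.\label{eq:column}
\end{align}

Let $\Omega$ be the matrix with $(i,j)$ entry $\sigma_j(\omega_i)$, so
that $(\det\Omega)^2=\pm D$. Let $\omega_1^*,\ldots,\omega_n^*\in K$ be
the dual basis, defined by $\Tr(\omega_i^*\omega_l)=\delta_{il}$. These
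equations say that $(\sigma_j(\omega_i^*))$ is the inverse transpose of
$\Omega$. If $\Omega_{ij}$ denotes $\Omega$ with row $i$ and column $j$
removed, then Cramer's rule and \eqref{eq:row} give
\begin{equation}\label{eq:cramer}
 |\sigma_j(\omega_i^*)|=\frac{|\det\Omega_{ij}|}{\sqrt D}
 \leq\frac{(n-1)!}{\sqrt D}\prod_{l\ne i}\lambda_l
 \ll\frac1{\lambda_i}.
\end{equation}

Either half of a basis is enough to produce a generator. This is the
usual proof of the primitive element theorem, combined with the
dimension count of \cite[Section~3]{BV1}.

\begin{lemma}\label{lem:generate}
If $u_1,\ldots,u_r\in K$ are linearly independent over $\Q$ and
$r\geq n/2$, then there is an integer $1\leq t\leq n^3$ such that
$(u_1+tu_2+\cdots+t^{r-1}u_r)/u_1$ generates $K$.
\end{lemma}

\begin{proof}
The ratios $v_i=u_i/u_1$ are linearly independent, so they generate a
subfield of index at most two, which must be $K$. Hence for $j\ne l$
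the polynomial $\sum_i(\sigma_j(v_i)-\sigma_l(v_i))T^{i-1}$ is nonzero.
These polynomials have fewer than $n^3$ roots in all. If $t$ is not one
of the roots, then $\sum_it^{i-1}v_i$ has $n$ distinct conjugates.
\end{proof}

\section{Bounds from the reduced basis}\label{sec:bounds}

Put $k=\lceil n/2\rceil$ and $X=\lambda_k\geq1$. We form one polynomial
from $\omega_1,\ldots,\omega_k$ and another from
$\omega_k^*,\ldots,\omega_n^*$. Both lists have at least $n/2$ members,
so Lemma~\ref{lem:generate} applies to each.

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:real}]
Since $\omega_1=1$, the first list yields a generator $\theta$ of $K$
that is a combination of $\omega_1,\ldots,\omega_k$ with integer
coefficients of size $O(1)$. All its conjugates are $O(X)$ by
\eqref{eq:row}, and $\sigma_1(\theta)=O(1)$ by \eqref{eq:column}. Its
minimal polynomial $f(x)=\prod_j(x-\sigma_j(\theta))\in\Z[x]$ therefore
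satisfies
\begin{equation}\label{eq:f}
 H(f)\leq\prod_{j=1}^n\bigl(1+|\sigma_j(\theta)|\bigr)\ll X^{n-1}.
\end{equation}

Now put $\alpha=\omega_k^*$. The second list yields a combination
$\beta$ of $\omega_k^*,\ldots,\omega_n^*$, with integer coefficients of
size $O(1)$, such that $\beta/\alpha$ generates $K$. By
\eqref{eq:cramer}, all conjugates of $\alpha$ and $\beta$ are $O(1/X)$.
Define
\[
 g(x)=\det\bigl(x\Tr(\alpha\omega_i\omega_l)
                 -\Tr(\beta\omega_i\omega_l)\bigr)_{1\leq i,l\leq n}.
\]
The traces here are integers, because $\Tr(\omega_h^*u)$ is the $h$th
coordinate of $u$ in our integral basis and $\omega_i\omega_l\in\OK$.
Thus $g\in\Z[x]$. The matrix factors as
$\Omega\,\diag\bigl(\sigma_j(\alpha)x-\sigma_j(\beta)\bigr)\,\Omega^{\mathsf T}$,
whence
\[
 g(x)=\pm D\prod_{j=1}^n\bigl(\sigma_j(\alpha)x-\sigma_j(\beta)\bigr).
\]
So $g$ has degree $n$ and vanishes at $\beta/\alpha$. It therefore
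defines $K$, and
\begin{equation}\label{eq:g}
 H(g)\leq D\prod_{j=1}^n\bigl(|\sigma_j(\alpha)|+|\sigma_j(\beta)|\bigr)
 \ll DX^{-n}.
\end{equation}
Eliminating $X$ between \eqref{eq:f} and \eqref{eq:g}, we find that
\[
 \HH(K)^{2n-1}\leq H(f)^nH(g)^{n-1}\ll D^{n-1},
\]
which is Theorem~\ref{thm:real}. A field of odd degree has a real
embedding and no subfield of index two, so Theorem~\ref{thm:odd}
follows.
\end{proof}

This argument used the column bound \eqref{eq:column} only for $j=1$.
In a totally real field it is available for every $j$, and it gives a
better estimate for the same polynomial $g$.

\begin{proof}[Proof of Theorem~\ref{thm:totally-real}]
Estimating the minor in \eqref{eq:cramer} by columns, using
\eqref{eq:column}, we obtain
\[
 |\sigma_j(\omega_i^*)|
 \leq\frac{(n-1)!}{\sqrt D}\prod_{l\ne j}\lambda_l\ll\frac1{\lambda_j}.
\]
Hence the $j$th factor of the product in \eqref{eq:g} is
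$O(1/\lambda_j)$. We use this for $j\geq2$, and keep the bound $O(1/X)$
for $j=1$. Since $\lambda_1=1$, the bound \eqref{eq:row} gives
$\sqrt D=|\det\Omega|\leq n!\,\lambda_2\cdots\lambda_n$. Therefore
\[
 H(g)\ll\frac{D}{X\lambda_2\cdots\lambda_n}\ll\frac{\sqrt D}{X}.
\]
Together with \eqref{eq:f}, this gives
$\HH(K)^n\leq H(f)H(g)^{n-1}\ll D^{(n-1)/2}$.
\end{proof}

\end{document}
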